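\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\tO}{\tilde O}
\newcommand{\hG}{\hat G}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{Simpler Distributed Shortest Path Approximations\\ via Minimum Flooding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haeupler and Li showed that an approximate shortest path tree can be computed in the CONGEST model in time close to the shortcut quality $Q_G$ of the network. Their theorem gives approximation ratio $O(L^{O(\log\log n)/\log(1/\beta)})$ in $\tO(Q_G/\beta)$ rounds, where $L$ is the weighted diameter. Later algorithms are more accurate, but rely on continuous optimization.

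We give a short proof of this theorem for every $0<\beta<1$. The algorithm floods random ranks to build a sequence of unweighted virtual graphs, and then runs Bellman--Ford on them from coarsest to finest. Every virtual edge is priced above a detour one level down. Consequently every final distance estimate is set by a real edge, and the tree can be read off locally. The proof needs no contractions, expected stretch bounds, or algorithms on trees. The same construction also gives approximate distance labels.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main theorem of Haeupler and Li~\cite[Theorem~1]{HL}, on approximate single source shortest path (SSSP) trees in networks with good shortcuts.

The obstacle to a fast algorithm is that shortest paths can have many hops. Shortcuts let a message cross a connected cluster in one step, but the algorithm must then find a short tree path to account for each crossing. For this reason, \cite{HL} maintains a spanning tree inside every cluster, controls the expected stretch of the resulting forest, and runs separate algorithms to measure distances in it.

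Our proof keeps no record of how a cluster is crossed. We charge strictly more for a crossing than it would cost to make the same trip with the clusters one level down, and we process the levels in decreasing order. Each level then overwrites all estimates set by the level above it, until only estimates set by real edges remain. Since the clusters no longer have to be nested or carry trees, a very simple rule can produce them: color each vertex by the least random rank near it.

Sections~\ref{sec:framework} and~\ref{sec:model} fix the setting, Section~\ref{sec:results} states the results, and Section~\ref{sec:related} compares the proof with earlier ones. Section~\ref{sec:graphs} builds the levels, and Section~\ref{sec:solve} uses them.

\subsection{The Shortcut Framework: What Is Needed}\label{sec:framework}

\begin{defn}[Part-wise minimum]
The nodes of a network $G$ are partitioned into \textbf{parts} that induce connected subgraphs. Each node holds an $O(\log n)$-bit number and knows which of its neighbors are in its part. In a \textbf{part-wise minimum}, every node learns the least number held in its part.
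\end{defn}

This is part-wise aggregation~\cite[Definition~1.1]{HHW} for the function $\min$. We start from the same fact about low-congestion shortcuts~\cite{GH,HIZ} as \cite[Section~1.1]{HL} does, and use no other outside result.

\begin{mdframed}
On a network $G$ of shortcut quality $Q_G$, a part-wise minimum can be computed in $\tO(Q_G)$ rounds, with high probability.
\end{mdframed}

One always has $Q_G=\tO(\sqrt n+D)$, where $D$ is the hop diameter, and $Q_G=\tO(D)$ for planar networks~\cite{GH}. The definition of $Q_G$ plays no further role, because we only count part-wise minima and ordinary rounds.

\subsection{CONGEST Model and Shortest Path Problems}\label{sec:model}

The network is a connected undirected graph $G=(V,E)$ on $n$ nodes with distinct $O(\log n)$-bit IDs. In one synchronous round, $O(\log n)$ bits can cross each edge in each direction. As in~\cite{HL}, nodes have private randomness and local computation is free. Each edge has a weight $w(e)\in[1,\poly(n)]$ known to its endpoints, and all nodes know a common polynomial upper bound on $n$ and on the weights.

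We write $d$ for the weighted distance and $L=\max_{u,v}d(u,v)$. Logarithms have base $2$, $\tO$ hides factors $\polylog(n)$, and w.h.p.\ means with probability at least $1-n^{-C}$ for an arbitrarily large constant $C$.

\begin{defn}
A spanning tree $T$ of $G$ is an \textbf{$\alpha$-approximate SSSP tree} for a source $s$ if $d_T(s,v)\le\alpha\, d(s,v)$ for all $v$. It has been computed once both endpoints of every edge know whether the edge is in $T$.
\end{defn}

\begin{defn}
An \textbf{$(\ell,\alpha)$-approximate distance labeling} gives the nodes distinct labels of at most $\ell$ bits. From the labels of $u$ and $v$, one can compute in polynomial time a number $\tilde d$ with $\tilde d\le d(u,v)\le\alpha\tilde d$.
\end{defn}

\subsection{Our Results}\label{sec:results}

\subsubsection{SSSP}

\begin{restatable}{theorem}{SSSP}\label{thm:sssp}
Let $s\in V$ and $0<\beta<1$. In $\tO(Q_G/\beta)$ rounds one can compute, w.h.p., a spanning tree $T$ of $G$ and a number $x(v)$ at each node $v$ such that
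\[
d_T(s,v)\le x(v)\le 8\,d(s,v)^{1+\gamma},
\qquad\text{where }\gamma=\frac{O(\log\log n)}{\log(1/\beta)}.
\]
In particular, $T$ is an $8L^{\gamma}$-approximate SSSP tree.
\end{restatable}

The last sentence, for $\beta=(\log n)^{-\Omega(1)}$, is Theorem~1 of~\cite{HL}. The lemma from which that theorem is concluded in \cite[Section~3.1]{HL} has an additional factor $\frac1\beta\log n$ in the ratio. We prove the theorem as stated, without this factor. The choices $\beta=n^{-\epsilon}$ and $\beta=(\log n)^{-\Theta(1/\epsilon)}$ give the two ends of the tradeoff.

\begin{corollary}
Fix $\epsilon>0$. W.h.p., a $\polylog(n)$-approximate SSSP tree can be computed in $\tO(n^\epsilon Q_G)$ rounds, and an $O(L^\epsilon)$-approximate one in $\tO(Q_G)$ rounds.
\end{corollary}

\subsubsection{Distance labeling schemes}

The colors computed along the way also recover the labeling result of~\cite{HL}.

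\begin{restatable}{theorem}{Labels}\label{thm:labels}
Let $1/\poly(n)\le\beta<1$. In $\tO(Q_G/\beta)$ rounds one can compute, w.h.p., a $(\polylog(n),\,n^{O(\log\log n)/\log(1/\beta)})$-approximate distance labeling.
\end{restatable}

\subsection{Related Work}\label{sec:related}

The closest work is~\cite{HL} itself, which has the simplest earlier proof of the tradeoff that we know. It adapts the low-stretch trees of Alon, Karp, Peleg and West~\cite{AKPW}, using the decomposition of Miller, Peng and Xu~\cite{MPX}. We keep its plan of growing clusters over scales that differ by a factor of about $1/\beta$, losing $O(\log n)$ per scale. We also keep its rule for choosing parents from distance estimates, which was later abstracted as ``tree-likeness''~\cite{RHMGZ}. The rest of the proof is replaced as follows.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.15\textwidth}|p{0.41\textwidth}|p{0.32\textwidth}}
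Task & Haeupler and Li & This paper\\ \hline
Clustering & weighted BFS from random start times, analyzed by memorylessness & least rank in a ball, analyzed by symmetry\\
Changing scale & contraction and reweighting, with a five-part invariant & two properties of unweighted graphs\\
Stretch & expectation over all levels, Markov's inequality, merging $\Theta(\log n)$ forests & one deterministic Bellman--Ford sweep\\
Tree distances & Heads/Tails hierarchy and path-to-root aggregation & not needed
\end{tabular}
\end{center}

Better approximations have since been obtained. Zuzic et al.~\cite{ZGYHS} achieve ratio $1+\epsilon$ with $\epsilon^{-2}n^{o(1)}$ aggregations, and Rozho\v{n} et al.~\cite{RGHZL} reduce this to $\tO(\epsilon^{-2})$, which supersedes the bound in Theorem~\ref{thm:sssp}. Both proofs construct an $\ell_1$-oblivious routing, boost it to a near-optimal transshipment flow by continuous optimization, and round flows to a tree. Our contribution is the simplicity of the proof, and we claim no improvement over these bounds.

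Our individual tools are classical. Treating a rounded weighted edge as a path is standard~\cite{KS,Nan}. Assigning each vertex to the least rank in its ball is the partition of Calinescu, Karloff and Rabani~\cite{CKR}; see also~\cite{Coh97}. Lemma~\ref{lem:pad} is an elementary form of its known analysis by ball sizes~\cite{FRT,MN}, and repeating it gives a sparse cover~\cite{AP}. Building each scale's cover from the previous one appears in Cohen's hopsets~\cite{Coh00}, in dynamic algorithms~\cite{BGS,Chu}, and in~\cite{RGHZL}.

The nearest relative of our sweep is the peeling process of Elkin and Matar~\cite{EM}. They store a lower-level path for every hopset edge and substitute these paths from the top level down. In our sweep, overpricing makes Bellman--Ford perform the substitution itself, so no paths are stored. We are not aware of an earlier use of this argument.

\section{Distance-Compressing Graphs}\label{sec:graphs}

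We construct unweighted graphs $H_0,H_1,\dots$ on a common vertex set. For a parameter $h\approx1/\beta$, one edge of $H_i$ will be able to cover distance $h^i$ in the network, while spanning only $O(h\log n)$ edges of $H_{i-1}$.

First we remove the weights. Let $\hG$ be obtained from $G$ by replacing every edge $e$ by a path $P_e$ of $\lceil w(e)\rceil$ unit edges. We call the vertices of $\hG$ \emph{points}, and reserve \emph{nodes} for those in $V$. The endpoint of $e$ with the smaller ID simulates the interior points of $P_e$. Since $w\ge1$, the distance $d_0$ of $\hG$ satisfies $d\le d_0\le 2d$ on $V$.

Let $N=2^\lambda=\poly(n)$ be a commonly known upper bound on the number of points. Let $h$ be the least power of two that is at least $\max\{4\lambda,1/\beta\}$, and put
\[
M=4\lambda h,\qquad I=\lfloor\log_h N\rfloor,\qquad \gamma=\frac{\log(4\lambda)}{\log h}.
\]
Then $h=\tO(1/\beta)$ and $M=h^{1+\gamma}$. Moreover $\gamma\le1$ and $\gamma=O(\log\log n)/\log(1/\beta)$.

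\begin{defn}
Given a coloring of the points, two points are \textbf{linked} if they have the same color and lie on a common path $P_e$, endpoints included. The \textbf{clusters} of the coloring are the connected components of this relation.
\end{defn}

Thus every cluster is monochromatic, and every monochromatic path of $\hG$ lies in one cluster.

For an unweighted graph $H$ on the points, $B_H(v,r)$ denotes the closed ball of radius $r$ around $v$. In a \emph{step in $H$}, every point holds an $O(\log n)$-bit value, and every point $v$ learns the least value in $B_H(v,1)$. The following subroutine accesses $H$ only through steps. Here $c$ is a large constant.

\begin{mdframed}
\textbf{Algorithm $H'=\texttt{Coarsen}(H)$}

\smallskip\noindent
Repeat $c\lambda$ times, independently:
\begin{enumerate}
\item Every point $v$ draws a uniformly random \emph{rank} $\chi_0(v)\in\{1,\dots,N^c\}$.
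\item For $r=1,\dots,2\lambda h$, obtain $\chi_r$ from $\chi_{r-1}$ by one step in $H$. Thus $\chi_r(v)$ is the least rank in $B_H(v,r)$.
\item Keep the colorings $\chi_r$ for $r=h,3h,\dots,(2\lambda-1)h$.
\end{enumerate}
Two points are adjacent in $H'$ if they share a cluster in one of the $c\lambda^2$ kept colorings. The graph $H'$ is implicit: each point stores only its own colors.
\end{mdframed}

\subsection{Correctness}

The first lemma shows that balls tend to become monochromatic.

\begin{lemma}\label{lem:pad}
Fix $H$, a point $u$, and an integer $1\le a\le h$. In one repetition, with probability at least $1/2$, one of $\chi_a,\chi_{3a},\dots,\chi_{(2\lambda-1)a}$ is constant on $B_H(u,a)$.
\end{lemma}

\begin{proof}
Write $B(t)=B_H(u,t)$. The $\lambda$ ratios $|B(r+a)|/|B(r-a)|$ for $r=a,3a,\dots,(2\lambda-1)a$ have product $|B(2\lambda a)|\le2^\lambda$. Fix an $r$ whose ratio is at most $2$. By symmetry, with probability at least $1/2$ the least rank in $B(r+a)$ is attained in $B(r-a)$. In that case $\chi_r(v)$ equals this rank for every $v\in B(a)$, because
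\[
B(r-a)\subseteq B_H(v,r)\subseteq B(r+a).\qedhere
\]
\end{proof}

The second lemma shows that the network can take steps in the new graph.

\begin{lemma}\label{lem:sim}
A step in $\hG$ takes $O(1)$ rounds. A step in any output of \texttt{Coarsen} takes $O(\lambda^2)$ part-wise minima and $O(\lambda^2)$ further rounds.
\end{lemma}

\begin{proof}
Only one unit edge of each $P_e$ joins points simulated by different nodes, which gives the first claim. For the second, we treat the kept colorings one at a time and let each point learn the least value in its cluster.

Call it an \emph{exchange} when each point takes the least value among itself and the points linked to it. This takes $O(1)$ rounds: the endpoint of $e$ that does not simulate $P_e$ sends its color and value across $e$, and receives the least value of that color on $P_e$. Let the parts be the connected components of the color classes in $G$. A neighbor of a node is in its part exactly when it has the same color. Now perform an exchange, a part-wise minimum on $V$, and another exchange.

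No value leaves its cluster. A chain of links can pass from one path $P_e$ to another only at a node. So a cluster without nodes lies on a single $P_e$, and one exchange finds its minimum. In any other cluster, the nodes form one part and every point is linked to one of them. The three operations then bring the minimum into this part, across it, and out to all points of the cluster.
\end{proof}

\subsection{Algorithm Main Loop}

\begin{mdframed}
\textbf{Algorithm \texttt{Levels}}

\smallskip\noindent
Set $H_0=\hG$. For $i=1,\dots,I$, set $H_i=\texttt{Coarsen}(H_{i-1})$.
\end{mdframed}

Let $d_i$ denote the distance in the unweighted graph $H_i$.

\begin{lemma}\label{lem:levels}
W.h.p., the following hold for all points $u,v$.
\begin{enumerate}
\item[\textup{(A)}] For $0\le i\le I$, we have $d_i(u,v)\le\lceil d_0(u,v)/h^i\rceil$.
\item[\textup{(B)}] For $1\le i\le I$, if $u$ and $v$ are adjacent in $H_i$, then $d_{i-1}(u,v)<M$.
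\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $H_{i-1}$ and consider the call that builds $H_i$. The probability that two ranks coincide within some repetition is at most $c\lambda N^{2-c}$. By Lemma~\ref{lem:pad} with $a=h$, the probability that some ball $B_{H_{i-1}}(u,h)$ is monochromatic in no kept coloring is at most $N2^{-c\lambda}=N^{1-c}$. Since $I\le\lambda$, w.h.p.\ neither event occurs at any level. Assume this.

For (B), adjacent points satisfy $\chi_r(u)=\chi_r(v)$ for some $r<2\lambda h$. Both are within distance $r$ in $H_{i-1}$ of the unique point with this rank, so $d_{i-1}(u,v)\le2r<M$.

We prove (A) by induction, the case $i=0$ being trivial. By cutting a shortest path of $\hG$ into pieces, it suffices to show that $d_0(u,v)\le h^i$ implies $d_i(u,v)\le1$. By induction, a shortest $u$--$v$ path of $\hG$ lies in $B_{H_{i-1}}(u,h)$. It is therefore monochromatic in some kept coloring, so $u$ and $v$ share a cluster.
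\end{proof}

\section{Solving SSSP and Distance Labeling}\label{sec:solve}

\subsection{SSSP Trees}

The rest of the algorithm is deterministic. It runs Bellman--Ford on $H_I,\dots,H_0$ in this order, charging $M^i$ for an edge of $H_i$.

\begin{mdframed}
\textbf{Algorithm $\texttt{Sweep}(s)$}
\begin{enumerate}
\item Set $x(s)=0$, and $x(v)=\infty$ for all other points.
\item For $i=I,I-1,\dots,0$, run \emph{phase $i$}: repeat $M$ times, at all points in parallel,
\[
x(v):=\min\Bigl\{x(v),\ M^i+\min_{u\in B_{H_i}(v,1)}x(u)\Bigr\}.
\]
\item Every point $v\ne s$ selects an edge of $\hG$ to a neighbor $u$ with $x(u)<x(v)$.
\item Output the set $T$ of edges $e\in E$ for which all edges of $P_e$ were selected.
\end{enumerate}
\end{mdframed}

The next lemma bounds the estimates and shows that the selection is always possible.

\begin{lemma}\label{lem:sweep}
Assume \textup{(A)} and \textup{(B)}. After phase $0$, every point $v\ne s$ satisfies $x(v)\le2\,d_0(s,v)^{1+\gamma}$ and has a neighbor $u$ in $\hG$ with $x(u)<x(v)$.
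\end{lemma}

\begin{proof}
Estimates never increase. If $x(u)\le y$ at the start of phase $i$ and $d_i(u,v)\le M$, then following the updates along a shortest path of $H_i$ gives
\begin{equation}\label{eq:bf}
x(v)\le y+M^i\,d_i(u,v)\quad\text{at the end of phase $i$.}
\end{equation}

Let $\delta=d_0(s,v)$ and $i=\lfloor\log_h\delta\rfloor\le I$. By (A), $d_i(s,v)\le\lceil\delta/h^i\rceil\le h\le M$. Applying~\eqref{eq:bf} with $u=s$ gives
\[
x(v)\le M^i\lceil\delta/h^i\rceil\le2\delta\,(M/h)^i=2\delta\,(h^i)^\gamma\le2\delta^{1+\gamma}.
\]

In particular, $x(v)$ decreases at least once. Consider its \emph{last} decrease, say in phase $j$. It sets $x(v)=y+M^j$, where $y$ is the estimate at that moment of a neighbor $u$ of $v$ in $H_j$. If $j\ge1$, then $d_{j-1}(u,v)<M$ by (B). By~\eqref{eq:bf}, phase $j-1$ then ends with
\[
x(v)\le y+M^{j-1}d_{j-1}(u,v)<y+M^j,
\]
so the decrease was not the last one. Hence $j=0$. Thus $u$ is a neighbor of $v$ in $H_0=\hG$, and in the end $x(u)\le y<x(v)$.
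\end{proof}

We can now prove the main theorem.

\SSSP*

\begin{proof}
Run \texttt{Levels} and \texttt{Sweep}, and assume (A) and (B). The final estimates are nonnegative integers that strictly decrease along the selected edges. Following these edges from any point $v$ therefore leads to $s$ in at most $x(v)$ hops, so they form a spanning tree of $\hG$. It follows that $T$ is acyclic. For a node $v$, the tree path from $v$ to $s$ is simple, and hence consists of whole paths $P_e$. So $T$ is a spanning tree of $G$, and
\[
d_T(s,v)\le x(v)\le2\bigl(2d(s,v)\bigr)^{1+\gamma}\le8\,d(s,v)^{1+\gamma}.
\]
Selecting the edges and telling both endpoints of each $e$ whether $e\in T$ takes $O(1)$ rounds.

A point's first finite estimate exceeds an existing one by at most $M^I\le h^{2I}\le N^2$. All finite estimates are therefore at most $N^3$ and fit in $O(\log n)$ bits. \texttt{Levels} takes $O(\lambda^3h)$ steps and \texttt{Sweep} takes $(I+1)M=O(\lambda^2h)$ steps. By Lemma~\ref{lem:sim}, the total is $\tO(hQ_G)=\tO(Q_G/\beta)$ rounds. Part-wise minima are used only if $I\ge1$, that is, if $h\le N$. There are thus at most $\poly(n)$ of them, and w.h.p.\ all succeed.
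\end{proof}

\subsection{Distance Labeling Schemes}

For labels, each node remembers a few more of the colors that it has already seen.

\Labels*

\begin{proof}
Run \texttt{Levels}, and call \texttt{Coarsen} once more, on $H_I$. The label of $v$ lists its ID, the parameters $N$ and $h$, and the colors $\chi_r(v)$ from every repetition of every call $\texttt{Coarsen}(H_i)$. Here $r$ ranges over $a,3a,\dots,(2\lambda-1)a$ for all powers of two $1\le a\le h$. Since $h\le\poly(n)$, this is $\polylog(n)$ bits. For nodes $u\ne v$, let $\Delta$ be the least value of $2rM^i$ over the entries in which their colors agree.

As in Lemma~\ref{lem:levels}, w.h.p.\ (A) and (B) hold, the ranks in each repetition are distinct, and for all $i$, $u$ and $a$ the event of Lemma~\ref{lem:pad} occurs in some repetition. An agreement implies $d_i(u,v)\le2r$, and (B) gives $d_0\le M^id_i$. Hence $d(u,v)\le\Delta$.

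Conversely, let $\delta=d_0(u,v)$ and $i=\lfloor\log_h\delta\rfloor$, and let $a$ be the least power of two with $a\ge\delta/h^i$. Then $a\le h$ and $a\le2\delta/h^i$. By (A) we have $v\in B_{H_i}(u,a)$, so the colors agree for some $r<2\lambda a$ at level $i$. Therefore
\[
\Delta\le4\lambda aM^i\le8\lambda\,\delta^{1+\gamma}\le\alpha\,d(u,v),
\qquad\text{where }\alpha=16\lambda N^\gamma.
\]
Return $\tilde d=\Delta/\alpha$. Since $\log(1/\beta)=O(\log n)$, we have $\alpha=n^{O(\log\log n)/\log(1/\beta)}$.
\end{proof}

\section{Conclusion and Future Work}

The SSSP tradeoff of Haeupler and Li follows from the two properties (A) and (B) and one sweep of Bellman--Ford. We have not treated their separate theorem on transshipment. Subdividing edges costs polynomial local computation, which is free in CONGEST but would have to be avoided in a work-efficient parallel version.

The loss in accuracy comes from the gap between $h$ in (A) and $M=O(h\log n)$ in (B), which compounds over the levels. By~\cite{RGHZL}, polylogarithmically many aggregations suffice even for ratio $1+\epsilon$. It would be interesting to reach a polylogarithmic ratio with that many aggregations by an argument as elementary as this one.

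\end{document}
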